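\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator*{\osc}{osc}

\title{Uniqueness of traveling fronts and convergence in a non local reaction diffusion equation with trait dependent dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population structured by space and by a trait that affects dispersal, growth and competition. The equation has no comparison principle and its variables do not separate. For rare mutations, we prove that the front of each admissible speed is unique, and that solutions converge to a single translate of the minimal front, with Bramson's delay. The results apply to the cane toads equation with bounded traits.
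\end{abstract}

\section{Introduction}

This article concerns nonnegative solutions of
\begin{equation}\label{eq:main}
u_t=d(y)u_{xx}+\alpha\Delta_y u+\Big(r(y)-\int_\Omega K(y,y')u(t,x,y')\dd y'\Big)u,\qquad (x,y)\in\R\times\Omega,
\end{equation}
with Neumann conditions on $\R\times\partial\Omega$. Here $\Omega\subset\R^N$ is a bounded smooth domain and $\alpha>0$. The functions $d$, $r$, $K$ are smooth and positive up to the boundary.

The unknown is the density of individuals with position $x$ and trait $y$. They disperse with diffusivity $d(y)$, reproduce at rate $r(y)$ and mutate at rate $\alpha$. They compete with the individuals at the same position through the kernel $K$. A basic example is the cane toads equation with bounded traits,
\begin{equation}\label{eq:toads}
u_t=y\,u_{xx}+\alpha u_{yy}+\Big(1-\int_\Omega u\dd y'\Big)u,\qquad \Omega=(\theta_-,\theta_+),\quad\theta_->0.
\end{equation}

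When $d$ is constant and $K=K(y')$, Berestycki, Jin and Silvestre \cite{BJS} proved that traveling fronts are unique. They showed that every front is the product of a function of $y$ and a classical Fisher-KPP front. They also pointed out that uniqueness was missing for the fronts constructed in \cite{ACR,BC}, where the kernel or the diffusivity depends on $y$ and no such factorization exists. We address this question for \eqref{eq:main}, together with the question of whether the minimal front attracts solutions.

Unless otherwise stated, we make two assumptions. The first is that, for some positive Lipschitz function $\omega$ on $\overline\Omega$,
\begin{equation}\label{eq:K}
\iint\omega(y)K(y,y')f(y)f(y')\dd y\dd y'\ge0\qquad\text{for all }f\in L^2(\Omega).
\end{equation}
Constant and Gaussian kernels satisfy this with $\omega=1$. Kernels $K(y')$ satisfy it with $\omega=K$.

The second is that one trait leads the invasion. There are $y_*\in\overline\Omega$, $p\in\{1,2\}$ and $C>0$ such that
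\begin{equation}\label{eq:H}
C^{-1}|y-y_*|^p\le 2-\frac{d(y)}{d(y_*)}-\frac{r(y)}{r(y_*)}\le C|y-y_*|^p\qquad\text{in }\overline\Omega.
\end{equation}
In particular $y_*$ maximizes the speed $2\sqrt{d(y)r(y)}$. If one of $d$, $r$ is constant, \eqref{eq:H} holds when the other has a unique, nondegenerate, interior maximum. Equation \eqref{eq:toads} satisfies it with $y_*=\theta_+$ and $p=1$.

Let $\Lambda(\nu)$ be the principal Neumann eigenvalue of $\alpha\Delta_y+d\nu^2+r$. Let $Q_\nu>0$ be its eigenfunction, normalized in $L^2(\Omega)$. We set
\[
c^*=\min_{\nu>0}\frac{\Lambda(\nu)}{\nu}=\frac{\Lambda(\la^*)}{\la^*},\qquad Q=Q_{\la^*}.
\]
A \emph{front} of speed $c$ is a positive bounded solution $u(x-ct,y)$ of \eqref{eq:main} with $u(+\infty,\cdot)=0$. We assume nothing about its monotonicity or its behavior at $-\infty$.

\begin{thm}\label{t:unique}
Fronts of speed $c$ exist if and only if $c\ge c^*$. There is $\alpha_0>0$ such that, if $\alpha\le\alpha_0$, the front of each speed $c\ge c^*$ is unique up to translation.
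\end{thm}

The second result describes the Cauchy problem. Let $\mathcal U$ be a front of speed $c^*$, and let
\[
X(t)=c^*t-\frac{3}{2\la^*}\log t.
\]

\begin{thm}\label{t:conv}
Let $\alpha\le\alpha_0$. Let $u$ solve \eqref{eq:main} with a bounded continuous initial datum $u_0\ge0$, $u_0\not\equiv0$, that vanishes for large positive $x$. Then there is $x_\infty\in\R$ such that, for every $L>0$,
\[
\lim_{t\to\infty}\ \sup_{x\ge X(t)-L,\ y\in\Omega}\big|u(t,x,y)-\mathcal U(x-X(t)-x_\infty,y)\big|=0.
\]
\end{thm}

The limit of rare mutations is singular. At $\alpha=0$ each trait carries its own fronts, so uniqueness fails. As $\alpha\to0$, the function $Q$ concentrates at $y_*$, while other traits may prevail behind the front.

If $\omega=1$, both theorems also hold for large $\alpha$, and fast fronts are unique for every $\alpha$. Neither statement needs \eqref{eq:H}; see Theorem \ref{t:var}. For the cane toads equation we can also describe the region behind the front.

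\begin{cor}\label{c:toads}
There is a compact interval $I\subset(0,\infty)$, depending on $\theta_\pm$, such that the following holds for \eqref{eq:toads} when $\alpha\notin I$.
\begin{itemize}
\item The front of each speed $c\ge c^*$ is unique up to translation, and it tends to $1/|\Omega|$ at $-\infty$.
\item The convergence in Theorem \ref{t:conv} is uniform on $\{x\ge0\}\times\Omega$.
\end{itemize}
\end{cor}

We do not know whether $I$ can be taken empty. We also do not treat unbounded traits, or the case where a mixture of traits spreads faster than each of them \cite{EC}. For general $r$ and $K$, we do not identify the limit of the front at $-\infty$.

Equation \eqref{eq:toads} has received much attention. Bouin and Calvez \cite{BC} constructed a front of speed $c^*$. Turanova \cite{T} proved a uniform bound and spreading properties. Bouin, Henderson and Ryzhik \cite{BHR} located the solution at $X(t)+O(1)$. Girardin and Griette \cite{GG} identified the state behind fronts by an entropy method. To our knowledge, neither uniqueness nor convergence to a front was known for \eqref{eq:toads}, for any $\alpha$. With unbounded motility the invasion accelerates \cite{CHMT}.

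For finitely many traits, Girardin \cite{G} proved uniqueness when the diffusivities are equal and the competition is separated, which is the structure of \cite{BJS}. For the scalar Fisher-KPP equation, convergence is due to Bramson \cite{Br}; see \cite{NRR} for a PDE proof and \cite{GWZ} for the recent classification of entire solutions. The scalar theory relies on the comparison principle.

We replace that principle by an estimate on a weighted integral of $(\sqrt u-\sqrt{\tilde u})^2$, for two solutions $u$ and $\tilde u$. This is a relative entropy in the sense of \cite{MMP}, and \eqref{eq:K} plays the same role as in \cite{JR}. The difficulty is that the competition term has a sign only for the weight $\omega(y)$, while the linear part requires the weight $Q(y)$. With $\omega$, the integral can grow at a rate of order $\eps=\alpha^{p/(p+2)}$. We show that this loss is felt only over distances of order $\eps^{-1/2}$. Competition becomes negligible much closer to the front, and this leaves room to change weights. The construction is in Section \ref{s:weight}, and it is the main new step.

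Section \ref{s:fronts} proves Theorem \ref{t:unique}, along with a Liouville theorem for solutions defined for all times. Section \ref{s:conv} deduces Theorem \ref{t:conv} and Corollary \ref{c:toads}. Two linear estimates are proved in the appendix.

\section{Existence and uniqueness of traveling fronts}\label{s:fronts}

We write $\K u=\int_\Omega K(\cdot,y')u\dd y'$ and $\rho=\int_\Omega u\dd y$. The extrema of $d,r,K$ are denoted by $d_\pm,r_\pm,k_\pm$. A constant is called \emph{uniform} if it depends only on $\Omega,d,r,K,\omega$. The letters $C$ and $\kappa$ denote large and small positive constants. They are uniform in Sections \ref{s:apriori} and \ref{s:weight}, and may depend on $\alpha$ elsewhere. Differential inequalities for Lipschitz functions are meant in the weak sense, which includes the Neumann condition.

\subsection{A priori estimates}\label{s:apriori}

Fix $R$ by $d_+\pi^2/(4R^2)=r_-/4$, and let
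\[
m(t,x)=\int_{-R}^R\cos\Big(\frac{\pi\xi}{2R}\Big)\rho(t,x+\xi)\dd\xi.
\]

\begin{lemma}\label{l:apriori}
There are uniform constants $M,\gamma,m_0>0$ with the following property. Let $u\ge0$ solve \eqref{eq:main} for $t>0$ and be bounded on bounded time intervals. Then, for $t\ge3$:
\begin{enumerate}
\item[(i)] $\rho\le M$, and $u(t,x,y)\le C(1+\alpha^{-N/2})\int e^{-|x-\xi|^2/4d_+}\rho(t-1,\xi)\dd\xi$;
\item[(ii)] $\rho\le Cm^\gamma$ and $m\le C\rho^\gamma$;
\item[(iii)] $m_t\ge r_-m/2$ wherever $m\le m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be the multiple of $e^{-\sqrt{1+x^2}}$ with integral one, and let $n=\phi*\rho$. Integrating the equation and using Jensen's inequality, we get $n_t\le Cn-k_-n^2$. Hence $n\le C$ for $t\ge1$.

Consider the diffusion generated by $d\partial_x^2+\alpha\Delta_y$. Its second component $Y$ is a reflected Brownian motion. Given $Y$, the displacement in $x$ at time one is Gaussian with variance $2\int_0^1d(Y_s)\dd s$. So its transition density at time one lies between
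\[
C^{-1}e^{-|x-\xi|^2/4d_-}\,\mathsf p(y,y')\quad\text{and}\quad Ce^{-|x-\xi|^2/4d_+}\,\mathsf p(y,y'),
\]
where $\mathsf p$ is symmetric, has integral one in each variable, and is at most $C(1+\alpha^{-N/2})$. Since $r-\K u\le r_+$, this gives the bound on $u$ and the second inequality in
\[
C^{-1}\int e^{-|x-\xi|^2/4d_-}\rho(t-1,\xi)\dd\xi\le\rho(t,x)\le C\int e^{-|x-\xi|^2/4d_+}\rho(t-1,\xi)\dd\xi.
\]
Thus $\rho(t,x)\le Cn(t-1,x)\le M$ for $t\ge2$. Then $\K u\le k_+M$, and the first inequality follows for $t\ge3$.

Take $\gamma=d_-/(2d_+)$. H\"older's inequality and $\rho\le M$ now give $\rho(t,x')\le C\rho(t,x)^\gamma$ for $|x-x'|\le2R$. This is a Harnack inequality of the type used in \cite{BHR}. It implies (ii), and also $\sup_{|\xi|\le R}\rho(t,x+\xi)\le Cm^\gamma$.

The truncated cosine $\phi_R$ satisfies $\phi_R''\ge-\pi^2\phi_R/(4R^2)$ in the sense of distributions. Therefore $m_t\ge(\frac34r_--Cm^\gamma)m$, which proves (iii).
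\end{proof}

For a front we write $z=x-ct$.

\begin{lemma}\label{l:centered}
Every front has $c>0$. After a translation it satisfies
\begin{equation}\label{eq:centered}
\rho\ge\eta\ \text{ for }z\le0,\qquad \rho\le Ce^{-\mu z},\quad u\le C(1+\alpha^{-N/2})e^{-\mu z}\ \text{ for }z\in\R.
\end{equation}
The constants $\eta,\mu,C>0$ are uniform when $c$ stays bounded.
\end{lemma}

\begin{proof}
We have $m>0$, $m(+\infty)=0$, and $-cm'\ge r_-m/2$ wherever $m\le m_0$. Hence $c>0$, and $m=m_0$ at exactly one point, which we take as the origin. Then $m\ge m_0$ for $z\le0$ and $m\le m_0e^{-r_-z/2c}$ for $z\ge0$. We conclude by Lemma \ref{l:apriori} (i) and (ii).
\end{proof}

We call this translate \emph{centered}.

\subsection{Asymptotic profiles and existence}

Fronts solve $\mathcal L_cu=u\K u$, where $\mathcal L_c=d\partial_z^2+c\partial_z+\alpha\Delta_y+r$. We have
\[
\mathcal L_c(Q_\nu e^{-\nu z})=(\Lambda(\nu)-c\nu)Q_\nu e^{-\nu z}.
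\]
The function $\Lambda$ is analytic. By the Rayleigh formula, $\Lambda(\nu)-d_-\nu^2$ is convex and at least $r_-$. For $c\ge c^*$, let $\la_c$ be the smallest positive root of $\Lambda(\nu)=c\nu$. It is simple if $c>c^*$ and double if $c=c^*$.

The next proof uses the Laplace transform method of \cite{DK}.

\begin{lemma}\label{l:tail}
If $u$ is a front of speed $c$, then $c\ge c^*$. Moreover there are $A,\delta>0$ such that, as $z\to+\infty$ and uniformly in $y$,
\[
u=\big(AQ_{\la_c}+O(e^{-\delta z})\big)e^{-\la_cz}\ \text{ if }c>c^*,\qquad u=\big(AzQ+O(1)\big)e^{-\la^*z}\ \text{ if }c=c^*.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the supremum of the $\nu>0$ with $\int\rho e^{\nu z}\dd z<\infty$. It is positive by \eqref{eq:centered}. By Harnack's inequality it is finite, and $u\le C_\nu e^{-\nu z}$ for $0<\nu<\sigma$.

Let $F=u\K u$. The transforms $\hat u(\nu)=\int ue^{\nu z}\dd z$ and $\hat F(\nu)$ take values in $L^2(\Omega)$. They are holomorphic for $0<\operatorname{Re}\nu<\sigma$ and $0<\operatorname{Re}\nu<2\sigma$ respectively, and
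\[
T_\nu\hat u=\hat F,\qquad T_\nu=\alpha\Delta_y+d\nu^2+r-c\nu.
\]
For $\nu=s+ik$ we have
\begin{equation}\label{eq:numrange}
\operatorname{Re}\langle T_\nu f,f\rangle\le(\Lambda(s)-cs-d_-k^2)\|f\|^2.
\end{equation}
By the analytic Fredholm theorem, $\hat u$ extends meromorphically to $0<\operatorname{Re}\nu<2\sigma$. Since $u>0$, Landau's theorem shows that $\sigma$ is a pole. Its leading coefficient has one sign and lies in $\ker T_\sigma$, so $\Lambda(\sigma)=c\sigma$. For real $\nu\in(0,\sigma)$, testing with $Q_\nu$ gives $\Lambda(\nu)>c\nu$. Hence $c\ge c^*$ and $\sigma=\la_c$.

By \eqref{eq:numrange}, $\sigma$ is the only pole in a thin strip around $\operatorname{Re}\nu=\sigma$, and $\hat u=O(k^{-2})$ there as $|k|\to\infty$. The singular part of $\hat u$ at $\sigma$ is that of
\[
\frac{Q_\nu\int\hat F(\nu)Q_\nu\dd y}{\Lambda(\nu)-c\nu},
\]
and $\int\hat F(\sigma)Q_\sigma>0$. Moving the line of inversion across $\sigma$ gives the expansions in $L^2(\Omega)$. Local elliptic estimates make them uniform in $y$.
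\end{proof}

We call $A$ the \emph{amplitude} of the front. It takes every positive value under translation.

\begin{lemma}\label{l:exist}
For every $\alpha>0$ and $c\ge c^*$ there is a front of speed $c$.
\end{lemma}

\begin{proof}
Let $c>c^*$ and $\la_c<\nu<\min(2\la_c,\la^*)$. Put
\[
\overline u=Q_{\la_c}e^{-\la_cz},\qquad\underline u=(\overline u-BQ_\nu e^{-\nu z})_+.
\]
If $B$ is large, these are a supersolution and a subsolution of $\mathcal L_cu=u\K w$ for every continuous $w$ with $0\le w\le\overline u$. So this linear equation has a solution between them.

This solution is unique. Indeed, for $\nu'\in(\la_c,\nu)$, the difference of two of them is negligible at both ends compared with the strict supersolution $Q_{\nu'}e^{-\nu'z}$. The map $w\mapsto u$ is therefore continuous and compact for locally uniform convergence. By the Schauder--Tychonoff theorem it has a fixed point. The proof of Lemma \ref{l:apriori} (i), with $\phi$ decaying faster than $e^{-\la_c|x|}$, shows that the fixed point is bounded. Thus it is a front.

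For $c=c^*$, take a limit of centered fronts as $c\downarrow c^*$. The limit satisfies \eqref{eq:centered}, so it is a front.
\end{proof}

\subsection{Reduction to a linear inequality}

Fix $c\ge c^*$, and $\la>0$ with $\Lambda(\la)\le c\la$. Let $u$ be a front of speed $c$. Let $\tilde u(t,z,y)$ be a positive bounded solution of $\tilde u_t=\mathcal L_c\tilde u-\tilde u\K\tilde u$, defined for all $t\in\R$. We set
\[
W=e^{\la z}(\tilde u-u),\qquad E=e^{\la z}\big(\sqrt{\tilde u}-\sqrt u\big)^2,\qquad\bar\rho=\tfrac12(\rho+\tilde\rho).
\]
Conjugating $\mathcal L_c$ by $e^{\la z}$ gives an operator $\B$, with adjoint $\B^*$:
\[
\B=d\partial_z^2-b\partial_z+\alpha\Delta_y+a,\qquad\B^*=d\partial_z^2+b\partial_z+\alpha\Delta_y+a,
\]
where $a=d\la^2+r-c\la$ and $b=2\la d-c$. Since $\alpha\Delta_y+a\le0$, for $f$ with bounded support we have
\begin{equation}\label{eq:coercive}
-\iint f\,\B f\ge d_-\iint f_z^2.
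\end{equation}
With $\vartheta(\nu)=\Lambda(\la+\nu)-c(\la+\nu)$, we also have
\begin{equation}\label{eq:modes}
\B(e^{-\nu z}Q_{\la+\nu})=\vartheta(\nu)e^{-\nu z}Q_{\la+\nu},\qquad\B^*(e^{\nu z}Q_{\la+\nu})=\vartheta(\nu)e^{\nu z}Q_{\la+\nu}.
\end{equation}

Suppose $c=c^*$, so that $\la=\la^*$. Then $\vartheta(\nu)>0$ for $\nu\ne0$, and $\vartheta(\nu)=D\nu^2+O(\nu^3)$ with $D>0$. Writing $Q_{\la+\nu}=Q+\nu Q^{(1)}+\nu^2Q^{(2)}+\cdots$, we get from \eqref{eq:modes}
\begin{equation}\label{eq:linear}
\B(zQ-Q^{(1)})=0,\qquad\B^*(zQ+Q^{(1)})=0.
\end{equation}

Ahead of the front, a maximum principle is available.

\begin{lemma}\label{l:mp}
Let $V>0$ be smooth on $[z_0,\infty)\times\overline\Omega$ and satisfy the Neumann condition. Assume
\[
\B V+k_+|\Omega|\,u\sup_yV<0.
\]
If $|W|\le V$ at $z=z_0$, and $W/V\to0$ uniformly as $z\to\infty$, then $|W|\le V$ for $z\ge z_0$.
\end{lemma}

\begin{proof}
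Suppose $\theta=\sup|W|/V>1$. Choose $z_1$ such that $|W|\le V$ for $z\ge z_1$. Since $W_t=\B W-W\K\tilde u-u\K W$, we have
\[
|W|_t\le\B|W|+\theta k_+|\Omega|\,u\sup_yV.
\]
The inequality for $V$ is uniformly strict on $[z_0,z_1]$. So there is $\theta'\in(1,\theta)$ such that $(|W|-\theta'V)_+$ is a subsolution of $\partial_t-\B$ on this interval. It is bounded, defined for all times, and zero at both ends. By \eqref{eq:coercive} and Poincar\'e's inequality it vanishes. This contradicts the definition of $\theta$.
\end{proof}

On the whole line we use $E$ instead. For a function $\varphi\ge0$, put
\[
|\varphi|_\omega=\min_{\tau\ge0}\ \sup_y|\varphi-\tau\omega|,
\]
which does not depend on $y$, and define
\[
\N\varphi=\B^*\varphi-k_-\bar\rho\,\varphi+2k_+\bar\rho\,|\varphi|_\omega,\qquad\N_+\varphi=\B^*\varphi+2k_+\bar\rho\sup_y\varphi.
\]
Both operators are subadditive, and $\N\varphi\le\N_+\varphi$. By Kato's inequality, the minimum of two supersolutions of $\partial_t+\N_+$ is again a supersolution.

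\begin{lemma}\label{l:distance}
Let $\Phi(t,z,y)\ge0$ be locally Lipschitz, with $\Phi_t+\N\Phi\le-\sigma\le0$. Assume that $\iint(\Phi+|\Phi_z|)E$ is locally bounded in time. Then
\[
\frac{\mathrm d}{\mathrm dt}\iint\Phi E\le-\iint\sigma E.
\]
\end{lemma}

\begin{proof}
By concavity of the geometric mean, $g=\sqrt{u\tilde u}$ satisfies $g_t\ge\mathcal L_cg-\frac12g\K(u+\tilde u)$. Let $w=\tilde u-u$. We have
\[
u\K u+\tilde u\K\tilde u=\tfrac12(u+\tilde u)\K(u+\tilde u)+\tfrac12w\K w.
\]
Since $E=e^{\la z}(u+\tilde u-2g)$, it follows that
\[
E_t\le\B E-k_-\bar\rho\,E-\tfrac12e^{\la z}w\K w.
\]
The Cauchy--Schwarz inequality gives $e^{\la z}(\int|w|\dd y)^2\le4\bar\rho\int E\dd y$. By \eqref{eq:K}, for each $\tau\ge0$,
\[
-\tfrac12e^{\la z}\int\Phi\,w\K w\dd y\le-\tfrac12e^{\la z}\int(\Phi-\tau\omega)\,w\K w\dd y\le2k_+\bar\rho\,\sup_y|\Phi-\tau\omega|\int E\dd y.
\]
We multiply the inequality for $E$ by $\Phi$ and by a cutoff in $z$, and integrate by parts. The integrability assumption allows us to remove the cutoff.
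\end{proof}

We say that a positive, locally Lipschitz function $\varphi(z,y)$ is a \emph{weight} if
\[
\varphi+|\varphi_z|\le C(1+z_+)\quad\text{and}\quad\N\varphi\le-\sigma(z)\ \text{ for all }t,
\]
where $\sigma$ has a positive lower bound on each half-line $z\le Z$. We consider two situations:
\begin{enumerate}
\item[(a)] $\Lambda(\la)<c\la$, and $\tilde u$ is a front with the same amplitude as $u$;
\item[(b)] $c=c^*$, $\la=\la^*$, and $W=o(z)$ as $z\to+\infty$, uniformly in $(t,y)$.
\end{enumerate}

\begin{prop}\label{p:liouville}
In either situation, if a weight exists, then $\tilde u\equiv u$.
\end{prop}

\begin{proof}
We will use that $E\le Ce^{\la z}$ and $E\le W^2/(e^{\la z}u)$.

\emph{Situation (a).} Take $\nu\in(\la_c,\la)$ close to $\la_c$. By Lemma \ref{l:tail}, $W=o(e^{(\la-\nu)z})$. The functions $Q_\la$ and $e^{(\la-\nu)z}Q_\nu$ satisfy $\B V\le-\kappa V$. Since $u\to0$, Lemma \ref{l:mp} applies on a fixed half-line to $V=CQ_\la+\delta e^{(\la-\nu)z}Q_\nu$, for every $\delta>0$. Hence $W$ is bounded, and $E\le Ce^{-(\la-\la_c)z}$. As $E$ does not depend on $t$, Lemma \ref{l:distance} with $\Phi=\varphi$ gives $E\equiv0$.

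\emph{Situation (b).} Here $\bar\rho\le C(1+z)e^{-\la z}$ for $z\ge0$, and $E=o(z)$ uniformly. We first modify the weight at infinity. Let $\varphi_1\ge0$ be smooth, zero for $z\le0$, and equal to
\[
zQ+Q^{(1)}-e^{-\la z/2}Q_{\la/2}
\]
for large $z$; we obtain it by a cutoff in $z$. By \eqref{eq:modes} and \eqref{eq:linear}, $\N_+\varphi_1\le-\kappa e^{-\la z/2}$ for large $z$. So $\varphi+\delta\varphi_1$ is a weight for small $\delta>0$. Replacing $\varphi$ by this function, we may assume that
\[
\kappa z\le\varphi\le z/\kappa,\qquad\N_+\varphi\le-\kappa e^{-\la z/2}\qquad\text{for large }z.
\]

Fix $T\in\R$ and let $s=T-t$. Let $H^+(s,z,y)$ be the barrier of Lemma \ref{l:barrier} for $\B^*$, with $\beta=0$ and parameter $B$. Choose $\theta$ with $\frac54\theta\max Q=\kappa/2$. Take
\[
B=C_2z_1,\qquad z_2=2B,
\]
where $C_2\ge1$ is large and then $z_1$ is large. For large $s$, \eqref{eq:barrier2} gives
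\[
\theta H^+>s^{-3/2}\varphi\ \text{ at }z=z_1,\qquad\theta H^+<s^{-3/2}\varphi\ \text{ at }z=z_2.
\]
For $z\ge z_1$ we have $\bar\rho\sup_yH^+\le Cs^{-3/2}z^2e^{-\la z}$. Since $z_1$ is large, \eqref{eq:barrier1} shows that $H^+$ is a supersolution of $\partial_t+\N_+$ there. For large $s$, the function $s^{-3/2}\varphi$ is a supersolution of $\partial_t+\N$ on $z\le z_2$, and of $\partial_t+\N_+$ on $[z_1,z_2]$.

Define $\Phi$ as $s^{-3/2}\varphi$ for $z\le z_1$, as $\theta H^+$ for $z\ge z_2$, and as their minimum in between. By Lemma \ref{l:distance}, $\iint\Phi E$ is nonincreasing in $t$ for $s\ge s_0$, where $s_0$ does not depend on $T$. Now $\iint_{z>0}zH^+\le C$. Hence, for every large $Z$,
\[
\iint\Phi E\le C_Zs^{-3/2}+C\sup_{z\ge Z}\frac Ez.
\]
Let $t\to-\infty$, and then $Z\to\infty$. We find $E=0$ for $t\le T-s_0$, and $T$ is arbitrary.
\end{proof}

\subsection{Construction of the weight}\label{s:weight}

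In this subsection $\alpha\le1$. We write $d_*=d(y_*)$, $r_*=r(y_*)$, and
\[
\ell=\alpha^{1/(p+2)},\qquad\eps=\ell^p=\alpha/\ell^2,\qquad c_0=2\sqrt{d_*r_*},\qquad\la_0=\sqrt{r_*/d_*}.
\]
Note that $\ell^2\le\eps$ and $\sqrt\alpha\le\eps$. Assumption \eqref{eq:H} says that
\[
a_0:=d\la_0^2+r-c_0\la_0
\]
is comparable to $-|y-y_*|^p$. In particular $\Lambda(\la_0)\le c_0\la_0$, and so $c^*\le c_0$.

Let $\omega_\alpha$ solve $\omega_\alpha-\alpha\Delta\omega_\alpha=\omega$ with the Neumann condition. It is the average of $\omega$ at the position of the reflected Brownian motion at an exponential time. Since $\omega$ is Lipschitz,
\begin{equation}\label{eq:omega}
\omega_\alpha\ge\min\omega,\qquad|\alpha\Delta\omega_\alpha|=|\omega_\alpha-\omega|\le C\sqrt\alpha\le C\eps.
\end{equation}
Take $\la=\la_0$. Since $\bar\rho\le M$, we get $\N\omega_\alpha\le(C\eps-(c-c_0)\la_0)\,\omega_\alpha$. Thus there is a uniform $C_1$ such that
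\begin{equation}\label{eq:fast}
\omega_\alpha\text{ is a weight for }\la=\la_0\text{ whenever }c>c_0+C_1\eps.
\end{equation}

In the rest of this subsection, $\la=\la^*$ and $c^*\le c\le c_0+C_1\eps$. We put $P(y)=\eps+|y-y_*|^p$.

\begin{lemma}\label{l:ab}
We have $a\le C\eps-\kappa P$ and $b^2\le CP$.
\end{lemma}

\begin{proof}
Since $d_-\la^2+r_-\le c^*\la\le c_0\la$, the number $\la$ is uniformly bounded above and below. We have
\[
d\la^2+r=c_0\la+d_*(\la-\la_0)^2+a_0+(d-d_*)(\la^2-\la_0^2).
\]
Using $(1-|y-y_*|/\ell)_+$ in the Rayleigh formula gives
\[
c^*\la=\Lambda(\la)\ge c_0\la+d_*(\la-\la_0)^2-C\eps-C\ell|\la-\la_0|.
\]
Therefore $c_0-c^*+(\la-\la_0)^2\le C\eps$. We insert this in the identity above and in the definition of $b$. The lemma follows from $|d-d_*|\le C|y-y_*|^{p/2}$ and Young's inequality.
\end{proof}

The next lemma gives a supersolution ahead of the front. Unlike $Q$, it has a lower bound that does not degenerate away from $y_*$.

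\begin{lemma}\label{l:outer}
Let $\mathcal M$ be $\B$ or $\B^*$. There is a smooth function $v$ on $(0,\infty)\times\overline\Omega$, satisfying the Neumann condition, such that
\[
e^{-\sqrt\eps z}\le v\le C(1+\sqrt\eps z),\qquad\mathcal Mv\le-\eps e^{-\sqrt\eps z}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:ab}, $\mathcal Me^{-\sqrt\eps z}\le(C\eps-\kappa P/2)e^{-\sqrt\eps z}$. Hence
\[
\mathcal Me^{-\sqrt\eps z}\le-\eps e^{-\sqrt\eps z}+F,\qquad F=C\eps\chi(y)e^{-\sqrt\eps z},
\]
where $0\le\chi\le1$ is smooth and supported in $|y-y_*|\le C\ell$. It suffices to solve $-\mathcal Mf=F$ on $z>0$ with $0\le f\le C(1+\sqrt\eps z)$, and to take $v=e^{-\sqrt\eps z}+f$.

We solve on $(0,Z)\times\Omega$ with zero data at both ends, and we bound $f$ independently of $Z$. By \eqref{eq:coercive}, the solution exists and is nonnegative. Hardy's inequality $\|f/z\|_2\le2\|f_z\|_2$ then gives
\begin{equation}\label{eq:hardy}
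\|f/z\|_2^2\le C\|zF\|_2^2\le C\eps^{1/2}\ell^N.
\end{equation}

Extended by zero, $f$ satisfies $-\mathcal Mf\le C\eps$ on $\R\times\Omega$. Let $(Z_t,Y_t)$ be the diffusion generated by $\mathcal M-a$ and started at $(z,y)$. Let $T=1/\eps$. Since $a\le C\eps$, the Feynman--Kac formula gives
\[
f(z,y)\le C+\mathbb E\Big[e^{\int_0^Ta(Y_t)\dd t}f(Z_T,Y_T)\Big].
\]
Given $Y$, the variable $Z_T$ is Gaussian with mean $z\pm\int_0^Tb(Y_t)\dd t$ and variance comparable to $T$. Since $\alpha T=\ell^2$, the density of $(Z_T,Y_T)$ is at most $C\eps^{1/2}\ell^{-N}$. By \eqref{eq:hardy},
\[
\mathbb E\big[f(Z_T,Y_T)^2/Z_T^2\big]\le C\eps.
\]
On the other hand, let $S=\int_0^TP(Y_t)\dd t$. Lemma \ref{l:ab} gives $(\int_0^Tb)^2\le CTS$ and $\int_0^Ta\le C-\kappa S$. Thus
\[
\mathbb E\big[e^{2\int_0^Ta}Z_T^2\big]\le C\,\mathbb E\big[e^{-2\kappa S}(z^2+T+TS)\big]\le C(z^2+T).
\]
The Cauchy--Schwarz inequality yields $f\le C(1+\sqrt\eps z)$. We conclude by letting $Z\to\infty$.
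\end{proof}

\begin{prop}\label{p:weight}
There is a uniform $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, a weight exists in both situations (a) and (b).
\end{prop}

\begin{proof}
Let $z_0=\eps^{-1/4}$. We repeatedly use that $e^{-\kappa z_0}$ is smaller than any power of $\alpha$ as $\alpha\to0$.

\emph{Step 1: localization of the competition.} We claim that, after translating the pair $(u,\tilde u)$,
\begin{equation}\label{eq:local}
\bar\rho\ge\eta/2\ \text{ for }z\le0,\qquad\bar\rho\le C\alpha^{-N/2}e^{-\kappa z}\ \text{ for }z\ge2z_0.
\end{equation}
In situation (a), we center the front that lies further to the right and use \eqref{eq:centered}.

In situation (b), we center $u$. Let $v$ be given by Lemma \ref{l:outer} for $\B$. For small $\alpha$ and $z\ge z_0$, \eqref{eq:centered} gives
\[
k_+|\Omega|\,u\sup_yv\le\tfrac12\eps e^{-\sqrt\eps z}.
\]
By Lemma \ref{l:apriori} (i), $|W|\le C\alpha^{-N/2}e^{\la z_0}$ at $z=z_0$. Choose a constant $C_\alpha$, depending on $\alpha$, with $C_\alpha Q\ge Q^{(1)}$. By \eqref{eq:linear} and $W=o(z)$, Lemma \ref{l:mp} applies to
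\[
V=C\alpha^{-N/2}e^{\la z_0}v+\delta\big((z+C_\alpha)Q-Q^{(1)}\big)
\]
for all small $\delta>0$. Letting $\delta\to0$, we find
\[
|\tilde u-u|\le C\alpha^{-N/2}(1+z)e^{-\la(z-z_0)}\qquad\text{for }z\ge z_0.
\]
This proves \eqref{eq:local}.

\emph{Step 2: the inner weight.} Fix a smooth function $q_1\ge1$ that is constant for $z\le-2$ and equals $2+z$ for $z\ge0$. For $\beta\in(0,1)$ and $L\ge1$, let
\[
q(z)=Lq_1(z/L),\qquad\psi=q^\beta,\qquad\varphi_{\rm in}=\psi(z)\,\omega_\alpha(y).
\]
By \eqref{eq:omega}, $|\varphi_{\rm in}|_\omega\le C\eps\psi$. Since $\bar\rho\le M$,
\[
\frac{\N\varphi_{\rm in}}{\varphi_{\rm in}}\le d\frac{\psi''}\psi+b\frac{\psi'}\psi+a+C\eps-k_-\bar\rho.
\]
For $z\le0$, the right side is at most $C/L+C\eps-k_-\eta/2$. We fix $L$ large, so that it is at most $-k_-\eta/4$ for small $\alpha$.

For $z\ge0$, Lemma \ref{l:ab} gives $b\beta/q+a\le C\beta^2/q^2+C\eps$. We fix $\beta$ small, so that
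\[
\frac{\N\varphi_{\rm in}}{\varphi_{\rm in}}\le\frac{-d_-\beta(1-\beta)+C\beta^2}{q^2}+C\eps\le-\frac\kappa{q^2}+C\eps.
\]
Hence there is a uniform $\delta>0$ such that, for small $\alpha$,
\[
\N\varphi_{\rm in}\le-2\eps\varphi_{\rm in}\qquad\text{for }0\le z\le z_1:=\delta\eps^{-1/2}.
\]
By \eqref{eq:local}, we also have $\N_+\varphi_{\rm in}\le-\eps\varphi_{\rm in}$ on $[2z_0,z_1]$.

\emph{Step 3: the change of weight.} Let $v$ now be given by Lemma \ref{l:outer} for $\B^*$, and put $\varphi_{\rm out}=\eps^{-3\beta/8}v$. By \eqref{eq:local}, $\N_+v\le-\frac12\eps e^{-\sqrt\eps z}$ for $z\ge2z_0$.

On $[2z_0,z_1]$, the function $\varphi_{\rm out}$ is uniformly comparable to $\eps^{-3\beta/8}$. The function $\varphi_{\rm in}$ is uniformly comparable to $\eps^{-\beta/4}$ at $2z_0$ and to $\eps^{-\beta/2}$ at $z_1$. So, for small $\alpha$ and all $y$,
\[
\varphi_{\rm in}<\varphi_{\rm out}\ \text{ at }z=2z_0,\qquad\varphi_{\rm in}>\varphi_{\rm out}\ \text{ at }z=z_1.
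\]
Define $\varphi$ as $\varphi_{\rm in}$ for $z\le2z_0$, as $\varphi_{\rm out}$ for $z\ge z_1$, and as their minimum in between. Elliptic estimates give the linear bound on $\varphi_z$, with a constant depending on $\alpha$. Thus $\varphi$ is a weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
The first assertion follows from Lemmas \ref{l:tail} and \ref{l:exist}. Given two fronts of the same speed, translate them so that their amplitudes agree. If $c>c_0+C_1\eps$, take $\la=\la_0$ and use the weight \eqref{eq:fast}. Otherwise take $\la=\la^*$ and use Proposition \ref{p:weight}. We are in situation (a) if $c>c^*$, and by Lemma \ref{l:tail} in situation (b) if $c=c^*$. Proposition \ref{p:liouville} shows that the fronts coincide.
\end{proof}

\subsection{Variations of the assumptions}

The smallness of $\alpha$ and assumption \eqref{eq:H} were used only to construct a weight. In two other regimes there is an explicit one.

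\begin{thm}\label{t:var}
Assume \eqref{eq:K} with $\omega=1$, but not \eqref{eq:H}.
\begin{itemize}
\item For every $\alpha>0$, fronts of speed $c>\min_{\nu>0}\max_y(d\nu+r/\nu)$ are unique up to translation.
\item If $k_+\osc Q<k_-\min Q$, the conclusions of Theorems \ref{t:unique} and \ref{t:conv} hold. This is the case for all large $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
For the first assertion, let $\la$ be the minimizing $\nu$. Then $\N1\le\max a<0$, so $\varphi=1$ is a weight.

For the second, let $\la=\la^*$. Then
\[
\N Q\le-\bar\rho\,(k_-\min Q-k_+\osc Q),
\]
and $\bar\rho\ge\rho/2$. By \eqref{eq:centered}, $Q$ is a weight in both situations. This is all that the proofs of the two theorems require. Finally, $\la^*$ stays bounded as $\alpha\to\infty$. Thus $\Delta Q=O(1/\alpha)Q$, and $Q$ tends uniformly to a constant.
\end{proof}

\section{Convergence to the minimal front}\label{s:conv}

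In this section $c=c^*$, $\la=\la^*$, and $u$ is the solution in Theorem \ref{t:conv}. It is positive for $t>0$, and bounded by Lemma \ref{l:apriori}. We use the variables
\[
\zeta=x-c^*t,\qquad z=x-X(t)=\zeta+\frac3{2\la}\log t,
\]
and the function $U=e^{\la\zeta}u=t^{-3/2}e^{\la z}u$. In the variables $(t,\zeta,y)$ it solves
\[
U_t=\B U-S,\qquad S=U\K u\ge0.
\]

As in \cite{HNRR,NRR}, we first trap $U$ between barriers and then identify its slope ahead of the front through a first moment. These two steps hold for every $\alpha$. The Liouville theorem then determines the whole profile.

\subsection{A priori estimates}

The functions $G$ and $J$ are defined in \eqref{eq:GJ}.

\begin{lemma}\label{l:trap}
For large $t$,
\[
U\le Ct^{-3/2}e^{\la z}\ \text{ if }z\le0,\qquad U\le C(G+J)(t,z)\ \text{ if }z\ge0.
\]
There is $\kappa>0$ such that $\liminf_{t\to\infty}\min_yt^{3/2}U\ge\kappa z$ for every sufficiently large fixed $z$.
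\end{lemma}

\begin{proof}
The first bound holds because $u$ is bounded. In the variables $(t,z,y)$ we have $\mathcal PU=-U\K u$, where
\[
\mathcal P=\partial_t-\B+\frac3{2\la t}\partial_z.
\]
Let $H^\pm$ be the barriers of Lemma \ref{l:barrier}. At time $t_0$ the function $U$ has Gaussian decay as $z\to+\infty$. So $U\le CH^+$ at $t=t_0$ and on $z=0$. By linear comparison this holds for all $z\ge0$ and $t\ge t_0$, which is the second bound.

It follows that $\K u\le C(1+z)e^{-\la z}$ for $z\ge0$. We now choose a new, larger, value of $B$. By \eqref{eq:barrier2}, $H^-\le0$ for $z\le B/2$ and large $t$, and $H^-\le Ct^{-3/2}z$ everywhere. By \eqref{eq:barrier1}, if $B$ is large, then
\[
\mathcal PH^-+H^-\K u\le0\quad\text{wherever }H^->0.
\]
At each fixed time the positive part of $H^-$ has compact support. A small multiple of it lies below $U$ at a large initial time, and therefore at all later times. The last assertion follows from \eqref{eq:barrier2}.
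\end{proof}

In particular,
\begin{equation}\label{eq:source}
S\le Ct^{-3/2}e^{-\la|z|/2},\qquad\iint|z|^jU\le Ct^{(j-1)/2}\quad(j=0,1,3).
\end{equation}

\subsection{The leading edge}

\begin{lemma}\label{l:edge}
There is $A>0$ such that, for every $z\ge1$,
\[
\limsup_{t\to\infty}\ \max_y\big|e^{\la z}u(t,X(t)+z,y)-AzQ(y)\big|\le C\sqrt z.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and \eqref{eq:source},
\[
\frac{\mathrm d}{\mathrm dt}\iint(\zeta Q+Q^{(1)})U=-\iint(\zeta Q+Q^{(1)})S=O(t^{-3/2}\log t).
\]
Since $\iint U\to0$, the moment $\iint\zeta QU$ has a finite limit $M_\infty$.

Fix $z\ge1$, and put $\zeta_t=-\frac3{2\la}\log t$. We compute $U(t,\zeta_t+z,y)-U(t,\zeta_t-z,y)$ by Duhamel's formula for $\B$ on the whole line, starting from time $\sqrt t$. With $z'=\zeta'-\zeta_t$ as the integration variable, the kernel is the function $\Gamma^{\rm odd}$ of Lemma \ref{l:kernel}.

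By \eqref{eq:source}, at time $\sqrt t$ we have
\[
\iint U=O(t^{-1/4}),\qquad\iint|z'|^3U=O(\sqrt t),\qquad\iint z'QU\to M_\infty.
\]
By \eqref{eq:kernel2}, the contribution of the initial datum is therefore
\[
t^{-3/2}\big(AzQ+o(1)\big),\qquad A=(4\pi D^3)^{-1/2}M_\infty.
\]

For the source we use \eqref{eq:kernel1} and the bound
\[
\iint(1+|z'|)S(s)\le Cs^{-3/2}\big(1+\log(t/s)\big).
\]
The times $s\in[\sqrt t,t/2]$ contribute $O(zt^{-7/4}\log t)$. The times $s\in[t/2,t-1]$ contribute at most
\[
Ct^{-3/2}\int_1^\infty\min(\tau^{-1/2},z\tau^{-3/2})\dd\tau\le Ct^{-3/2}\sqrt z.
\]
The times $s\in[t-1,t]$ contribute $O(t^{-3/2})$, and so does the term $U(t,\zeta_t-z,y)$. This proves the estimate. Finally, $A>0$ by the lower bound in Lemma \ref{l:trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Choose $x_\infty$ so that $\mathcal U(\cdot-x_\infty,\cdot)$ has the amplitude $A$ of Lemma \ref{l:edge}. Let $t_n\to\infty$. By parabolic estimates, a subsequence of
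\[
u\big(t_n+t,\ X(t_n)+c^*t+z,\ y\big)
\]
converges locally uniformly to a bounded solution $\tilde u$, defined for all $t\in\R$. By Lemma \ref{l:edge},
\[
|e^{\la z}\tilde u-AzQ|\le C\sqrt z\qquad\text{for all }t\in\R,\ z\ge1.
\]
In particular $\tilde u>0$, by the strong maximum principle. The front $\mathcal U(\cdot-x_\infty,\cdot)$ and $\tilde u$ are in situation (b). By Propositions \ref{p:weight} and \ref{p:liouville}, they coincide.

The limit does not depend on the sequence, so the convergence holds locally uniformly in $z$. It is uniform for $z\ge-L$, because $u\le C(1+z)e^{-\la z}$ for $z\ge0$.
\end{proof}

\subsection{Behind the front}

We now specialize to \eqref{eq:toads}. The next lemma is an entropy argument of the kind used in \cite{GG}.

\begin{lemma}\label{l:wake}
Let $u$ be a bounded nonnegative solution of \eqref{eq:toads}, defined for all times, with $\inf\rho>0$. Then $u\equiv\bar u:=1/|\Omega|$.
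\end{lemma}

\begin{proof}
By Harnack's inequality, $\inf u>0$. Let $h=u-\bar u-\bar u\log(u/\bar u)$ and $\phi=e^{-\sqrt{1+\delta^2x^2}}$. The equation gives
\[
\frac{\mathrm d}{\mathrm dt}\iint\phi h\le C\delta^2\iint\phi h-\alpha\bar u\iint\phi\,|\partial_y\log u|^2-\int\phi\,(\rho-1)^2.
\]
By Poincar\'e's inequality in $y$, the last two terms add up to at most $-\kappa\iint\phi h$. For small $\delta$, the bounded function $\iint\phi h$ thus decays exponentially on all of $\R$. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:toads}]
Theorems \ref{t:unique}, \ref{t:conv} and \ref{t:var} apply for $\alpha$ outside a compact interval. By \eqref{eq:centered} and Lemma \ref{l:wake}, every front tends to $\bar u$ at $-\infty$.

It remains to show that $u(t_n,x_n,\cdot)\to\bar u$ whenever $t_n\to\infty$, $x_n\ge0$ and $X(t_n)-x_n\to\infty$. By Lemma \ref{l:trap}, there is $z_*>0$ such that $\rho(s,X(s)+z_*)\ge\kappa$ for large $s$. Lemma \ref{l:apriori} (ii) and (iii) then give $\rho(t,x)\ge\kappa'>0$ for $C\le x\le X(t)$. They also give $\liminf_{t\to\infty}\rho(t,x)\ge\eta$ for each fixed $x$. So every limit of $u(t_n+\cdot,x_n+\cdot,\cdot)$ has $\inf\rho>0$, and Lemma \ref{l:wake} applies.
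\end{proof}

\appendix
\section{Two linear estimates}

Here $c=c^*$, $\la=\la^*$, and $\alpha$ is fixed. The first estimate is a version of the barriers in \cite{HNRR,BHR}. For $z\ge0$, let
\begin{equation}\label{eq:GJ}
G(t,z)=zt^{-3/2}e^{-z^2/4Dt},\qquad J(t,z)=t^{-3/2}\Big(1+\frac{z^2}{Dt}\Big)^{-4}.
\end{equation}

\begin{lemma}\label{l:barrier}
Let $\mathcal P=\partial_t-\mathcal M+(\beta/t)\partial_z$, where $\beta\in\R$ and $\mathcal M$ is $\B$ or $\B^*$. There are $B_0,\kappa>0$ with the following property. For each $B\ge B_0$ there are $t_0$ and smooth functions $H^\pm$ on $\{t\ge t_0,\ z\ge0\}$, satisfying the Neumann condition, such that
\begin{gather}
\pm\mathcal PH^\pm\ge\kappa t^{-3/2}e^{-\la z/2},\label{eq:barrier1}\\
|H^\pm-(G\pm BJ)Q|\le\tfrac14(G+BJ)Q.\label{eq:barrier2}
\end{gather}
Moreover $\partial_zH^\pm=O(z^{-8})$ as $z\to\infty$, locally uniformly in $t$.
\end{lemma}

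\begin{proof}
We treat $\mathcal M=\B$. For $\B^*$, change the sign of $Q^{(1)}$ below and replace $Q_{3\la/2}$ by $Q_{\la/2}$.

For a function $h(t,z)$, put $\mathcal Th=hQ-h_zQ^{(1)}+h_{zz}Q^{(2)}$. Expanding \eqref{eq:modes} to second order in $\nu$ gives
\[
\mathcal P\mathcal Th=(h_t-Dh_{zz})Q+O\Big(|h_{tz}|+|h_{tzz}|+|h_{zzz}|+|h_{zzzz}|+\frac{|h_z|+|h_{zz}|}t\Big).
\]

We have $G_t=DG_{zz}$. The quotient $t(J_t-DJ_{zz})/J$ is a continuous function of $\xi=z/\sqrt t$. It equals $13/2$ at $\xi=0$ and tends to $5/2$ as $\xi\to\infty$. It is therefore at least $1$ outside a compact subset of $(0,\infty)$. On that subset, $t^{-5/4}G$ is of order $t^{-9/4}$, while $J/t$ is of order $t^{-5/2}$. Hence $h_1=BJ-t^{-1/4}G$ satisfies
\[
\partial_th_1-D\partial_z^2h_1\ge BJ/t\qquad\text{for }t\ge t_0(B).
\]
For $h=G\pm h_1$, the error term above is at most $C(1+Bt^{-1/2})J/t$. So $\pm\mathcal P\mathcal T(G\pm h_1)\ge0$ when $B$ is large and $t\ge t_0(B)$. We set
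\[
H^\pm=\mathcal T(G\pm h_1)\mp t^{-3/2}e^{-\la z/2}Q_{3\la/2}.
\]
Since $\vartheta(\la/2)>0$, \eqref{eq:barrier1} holds for large $t$. The left side of \eqref{eq:barrier2} is at most $t^{-1/4}GQ+C(1+Bt^{-1/2})J$, which proves \eqref{eq:barrier2}. The last assertion is clear from the formula.
\end{proof}

Let $\Gamma_t(z,y,y')$ be the kernel of $e^{t\B}$ on $\R\times\Omega$, as a function of the difference $z$ of the positions. Put
\[
\Gamma^{\rm odd}_t=\Gamma_t(z-z',y,y')-\Gamma_t(-z-z',y,y').
\]

\begin{lemma}\label{l:kernel}
For $t\ge1$, $z\ge0$ and $z'\in\R$,
\begin{gather}
|\Gamma_t^{\rm odd}|\le C(1+|z'|)\min(t^{-1/2},zt^{-3/2}),\label{eq:kernel1}\\
\Big|t^{3/2}\Gamma_t^{\rm odd}-\frac{zz'Q(y)Q(y')}{\sqrt{4\pi D^3}}\Big|\le Cz\Big(1+\frac{|z'|(z^2+z'^2)}t\Big).\label{eq:kernel2}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transform $\hat\Gamma_t(k)$ in $z$ is the kernel of $\exp t(\alpha\Delta_y+a-ikb-dk^2)$. By the Feynman--Kac formula, its modulus is at most $e^{-d_-k^2t}$ times the kernel of $\exp t(\alpha\Delta_y+a)$. The latter is bounded for $t\ge1$. Hence $|\hat\Gamma_t|\le Ce^{-d_-k^2t}$ and $|\Gamma_t|\le Ct^{-1/2}$.

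For small $|k|$, perturbation of the simple principal eigenvalue gives
\[
\hat\Gamma_t=e^{t\vartheta(-ik)}\big(Q(y)Q(y')+O(k)\big)+O(e^{-\kappa t}),
\]
uniformly in $y,y'$. Therefore, for such $k$,
\[
|\hat\Gamma_t-e^{-Dk^2t}Q(y)Q(y')|\le C(|k|+|k|^3t)e^{-\kappa k^2t}+Ce^{-\kappa t}.
\]
Let $g_t(z)=(4\pi Dt)^{-1/2}e^{-z^2/4Dt}$. Multiplying by $|k|$ and integrating, we obtain $|\partial_z\Gamma_t-g_t'Q(y)Q(y')|\le Ct^{-3/2}$. It follows that
\[
\Gamma_t^{\rm odd}=\big(g_t(z-z')-g_t(z+z')\big)Q(y)Q(y')+O(zt^{-3/2}).
\]
Finally,
\[
g_t(z-z')-g_t(z+z')=-\frac12\int_{-z}^z\int_{-z'}^{z'}g_t''(\xi-\xi')\dd\xi'\dd\xi.
\]
Both estimates follow from $|g_t''|\le Ct^{-3/2}$ and $|g_t''(\xi)-g_t''(0)|\le C\xi^2t^{-5/2}$.
\end{proof}

\end{document}
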